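\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp conditions for time-periodic solutions of advection-diffusion equations on moving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott and Fritz proved that the linear advection-diffusion equation on a hypersurface whose material points move periodically has exactly one periodic solution of each mass. We replace $\Delta u$ by $\Delta\Phi(u)$, assume only that the hypersurface returns as a set, and determine all continuous nondecreasing $\Phi$ for which bounded periodic solutions always exist. For smooth $\Phi$ with $\Phi'>0$ these solutions are unique and exponentially attracting. In the linear case we find the optimal rate of attraction under isoperimetric bounds on the motion.
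\end{abstract}

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{eq}
\Delta_{\Gamma(t)}\Phi(u)-u\,\nabla_{\Gamma(t)}\cdot v-\partial^\bullet u=f
\end{equation}
for a scalar function $u$ on $\cG_t:=\bigcup_{0<t<T}\Gamma(t)\times\{t\}$. Here $\Gamma(t)\subset\R^{n+1}$, $n\ge1$, is a closed connected hypersurface. Its velocity $v$ may have normal and tangential parts, and $\partial^\bullet$ is the derivative along the trajectories of $v$. The \emph{diffusion law} $\Phi:\R\to\R$ is any continuous nondecreasing function. Besides linear diffusion, $\Phi(u)=u$, this covers the porous medium and fast diffusion equations and the Stefan problem.

We call the motion \emph{periodic} if $\Gamma(0)=\Gamma(T)$, and \emph{cyclic} if in addition every material point is back at its initial position at time $T$. The second property is much stronger: a steady tangential flow on a fixed sphere is periodic, but in general not cyclic. A solution is periodic if $u(\cdot,0)=u(\cdot,T)$. The mass $m(t):=\int_{\Gamma(t)}u\,d\sigma$ satisfies $m'=-\int_{\Gamma(t)}f\,d\sigma$, so we assume throughout that
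\begin{equation}\label{fzero}
\int_0^T\!\int_{\Gamma(t)}f\,d\sigma\,dt=0 .
\end{equation}
By the mass of a solution we mean $m(0)$.

The main theorem of Elliott and Fritz \cite{EF} states that, for $\Phi(u)=u$ and a cyclic motion, there is exactly one periodic solution of each mass in the H\"older space $\cH_{2+\alpha}(\cG_t)$. Our aim is to determine how far this theorem extends. The answer involves the function
\[
H(u):=\int_0^u\frac{d\Phi(\xi)}{1+|\xi|}
\]
and two conditions on a nondecreasing function $K:\R\to\R$:
\begin{gather}
\int_0^\infty\big(K(\infty)-K(\xi)\big)^{n/2}d\xi=\int_{-\infty}^0\big(K(\xi)-K(-\infty)\big)^{n/2}d\xi=\infty,\label{A1}\\
K(\infty)-K(-\infty)=\infty .\label{A2}
\end{gather}
An integral in \eqref{A1} is infinite if the limit appearing in it is infinite.

Our main result is that bounded periodic solutions exist for all periodic motions, all $f$ and all masses \emph{if and only if} $H$ satisfies \eqref{A1} and \eqref{A2}. For $f=0$ the necessary and sufficient condition is \eqref{A1} alone. Nothing else is assumed about $\Phi$. If moreover $\Phi\in C^3$ and $\Phi'>0$, there is exactly one periodic solution of each mass in $\cH_{2+\alpha}(\cG_t)$, and it attracts all solutions of that mass exponentially.

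Cyclic motions allow more diffusion laws. Suppose that, for some $N$,
\begin{equation}\label{D}
\Phi\ \text{is of class }C^2\text{ and }\ |u\,\Phi''(u)|\le N\,\Phi'(u)\quad\text{for large }|u| .
\end{equation}
Then the criterion for cyclic motions is obtained by putting $\Phi$ in place of $H$. We show by a counterexample that \eqref{D} cannot be omitted here. For $\Phi(u)=|u|^{q-1}u$, $q>0$, the exact ranges of existence are as follows.
\[
\begin{array}{l|cc}
 & \text{all } f & f=0\\ \hline
\text{all periodic motions} & q\ge1 & q\ge 1-2/n\\
\text{all cyclic motions} & q>0 & q>0
\end{array}
\]
Thus linear diffusion lies exactly at the end of the first range.

For the general theory of periodic parabolic problems we refer to \cite{He}. Periodic reaction-diffusion problems on evolving manifolds are studied in \cite{BMP}, and the initial value problem for the Stefan equation on an evolving surface in \cite{AE}. Dalibard \cite{Da} proved the stability of stationary solutions of viscous conservation laws with space-periodic flux. That very fast diffusion in a radial potential has a critical mass, above which solutions concentrate, is known from Carrillo, G\'omez-Castro and V\'azquez \cite{CGV}. Our proof that \eqref{A1} is necessary uses the same stationary states. The new point is that two steady flows on the sphere exhibit the only obstructions to existence.

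Our estimates compare concentrations of mass. This idea goes back to Talenti \cite{Ta}, and for nonlinear diffusion to V\'azquez \cite{Va}; see \cite{Be} for closed manifolds. We use it in a pointwise form, in the spirit of the viscosity approach to the radial mass function in \cite{CGV}.

A further motivation is the fast convergence to the periodic state observed numerically in \cite{EV} and pointed out in \cite{EF}. For linear diffusion, convergence at some exponential rate also follows from Krein--Rutman theory \cite{He}. We obtain an explicit rate, and an explicit bound for the ratio of the maximum to the minimum of the periodic solution. Both are optimal. The rate is a counterpart, for closed moving hypersurfaces, of the Faber--Krahn inequality with drift of Hamel, Nadirashvili and Russ \cite{HNR}.

Section 2 contains the notation, the facts needed about the initial value problem, and a maximum principle for the mass. The results are stated in Section 3 and proved in Section 4. The counterexample concerning \eqref{D} is constructed in the Appendix.

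\section{Preliminaries}
\subsection{Hypersurfaces and solutions}
We keep the regularity assumptions of \cite{EF}. Thus $\cM\subset\R^{n+1}$ is a closed connected hypersurface, and $X:\cM\times[0,T]\to\R^{n+1}$ embeds $\cM$ onto $\Gamma(t)$ at each time. Both $\cM$ and $X$ are of class $C^3$ with Lipschitz third derivatives. We set $v:=X_t\circ X^{-1}$ and $\partial^\bullet u:=(u\circ X)_t\circ X^{-1}$. All motions below are periodic, and cyclic means $X(\cdot,0)=X(\cdot,T)$. We drop the subscript $\Gamma(t)$ from $\nabla$ and $\Delta$.

Fix $\alpha\in(0,1)$. A function $u$ belongs to $\cH_{k+\alpha}(\cG_t)$ if $u\circ X\in C^{k+\alpha,(k+\alpha)/2}(\cM\times[0,T])$. We write $|\cdot|_{k+\alpha}$ for H\"older norms, $|\cdot|_0$ for the supremum norm and $\|\cdot\|_1$ for the norm of $L^1(\Gamma(t))$. We always assume that $f\in\cH_\alpha(\cG_t)$ satisfies \eqref{fzero}.

Let $g(t)$ be the metric induced on $\cM$ by $X(\cdot,t)$, and let $do(t)=\rho(\cdot,t)\,do(0)$ be its volume form. If functions are identified with their pull-backs, \eqref{eq} becomes
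\begin{equation}\label{pull}
u_t+\mathfrak c\,u=\Delta_{g(t)}\Phi(u)-f,\qquad \mathfrak c:=\nabla\cdot v=\rho_t/\rho .
\end{equation}
A \emph{weak solution} is a bounded function $u$, weakly continuous in time with values in $L^2$, such that $\Phi(u)\in L^2(0,T;H^1)$ and \eqref{pull} holds in distributions. We call $\Phi$ \emph{regular} if $\Phi\in C^3(\R)$ and $\Phi'>0$. For regular $\Phi$, a \emph{classical solution} is a solution in $\cH_{2+\alpha}(\cG_t)$. Solutions are continued to all $t\ge0$ by repeating the data in each period. At multiples of $T$, time derivatives and the values of $v$ and $f$ are taken from the left.

We shall often use the \emph{reflection} that replaces $(u,f,\Phi,H)$ by $(-u,-f,-\Phi(-\,\cdot),-H(-\,\cdot))$. We also need the isoperimetric inequality
\begin{equation}\label{iso}
\Per(E)\ge c\min\{|E|,|\Gamma(t)\setminus E|\}^{1-1/n}\qquad\text{for }E\subset\Gamma(t),\ 0<|E|<|\Gamma(t)| .
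\end{equation}
The constant $c>0$ is independent of $t$, because the metrics $g(t)$ are uniformly equivalent.

\subsection{The initial value problem}
The results of this subsection are standard. They rest on Schauder theory and on the theorems of Krylov and Safonov, see \cite{KS,Li}. The latter give H\"older estimates, and the Harnack inequality for nonnegative solutions of the homogeneous equation, for uniformly parabolic operators in nondivergence form. Their constants do not depend on the continuity of the coefficients.

\begin{lemma}\label{ivp}
Let $\Phi$ be regular. For each $u_0\in C^{2+\alpha}(\Gamma(0))$ there is a unique classical solution with $u(\cdot,0)=u_0$. On $[0,T]$ it satisfies
\begin{equation}\label{crude}
|u|\le e^{T|\mathfrak c|_0}\big(|u_0|_0+T|f|_0\big).
\end{equation}
Moreover, $|u|_{2+\alpha}$ is bounded in terms of $|u_0|_{2+\alpha}$, and $|u(\cdot,T)|_{2+\alpha}$ in terms of $|u_0|_0$.
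\end{lemma}
\begin{proof}
The bound \eqref{crude} holds a priori, since spatial extrema of $u$ are extrema of $\Phi(u)$. Let $Q$ exceed this bound. Let $\Psi$ be the inverse of $\Phi|_{[-Q,Q]}$, continued by constants. We solve for $w=\Phi(u)$ the uniformly parabolic equation
\[
w_t=\Phi'(\Psi(w))\big(\Delta_{g(t)}w-\mathfrak c\,\Psi(w)-f\big).
\]
If the argument of $\Psi$ is frozen, the solution of the resulting linear problem has a H\"older bound independent of the frozen function. The Schauder estimates and Schauder's fixed point theorem give a solution in $\cH_{2+\alpha}$. By \eqref{crude} the truncation is never active. The two remaining bounds are the global and the interior forms of the same estimates. Uniqueness follows from the next lemma.
\end{proof}

\begin{lemma}\label{contr}
Let $\Phi$ be regular and let $d=u_1-u_2$ be the difference of two classical solutions. Then $\int_{\Gamma(t)}d_+\,d\sigma$ and $\|d(t)\|_1$ are nonincreasing. If the masses agree and $|u_1|,|u_2|\le Q$, then $\|d(T)\|_1\le\vartheta\|d(0)\|_1$, where $\vartheta<1$ depends only on $Q$, $\Phi$ and the motion.
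\end{lemma}
\begin{proof}
We have $d_t+\mathfrak c d=\Delta_{g(t)}(ad)$ with $a:=\int_0^1\Phi'(u_2+sd)\,ds$. Solve $\psi_t+a\Delta_{g(t)}\psi=0$ backwards in time from $C^3$ data with values in $[0,1]$. Then $0\le\psi\le1$ and $\int_\cM \psi d\;do(t)$ is constant. This gives the first assertion.

Now let the data be given at time $T$. Harnack's inequality on the connected manifold $\cM$ gives $\psi(x,T/2)\le C\min\psi(\cdot,0)$, and the same for $1-\psi$. Adding these inequalities, we find $\osc\psi(\cdot,0)\le1-1/C$. Since $d$ has mass zero, the second assertion follows.
\end{proof}

If $\Phi$ is regular we put $\Phi_j:=\Phi$. Otherwise we put $\Phi_j(u):=(\Phi*\eta_j)(u)+u/j$, where $\eta_j$ is an even mollifier of radius $1/j$. Then $\Phi_j$ is regular, and $\Phi_j\to\Phi$ locally uniformly. An integration by parts shows that the corresponding functions $H_j$ converge locally uniformly to $H$. If $\Phi$ satisfies \eqref{D}, then so do the $\Phi_j$, with constants independent of $j$.

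\begin{lemma}\label{limit}
Let $u_j$ be uniformly bounded classical solutions for $\Phi_j$ on $[0,T]$. Then a subsequence converges, weakly in $L^2$ at every time, to a weak solution for $\Phi$.
\end{lemma}
\begin{proof}
Testing with $w_j:=\Phi_j(u_j)$ bounds $w_j$ in $L^2(0,T;H^1)$, and hence $(\rho u_j)_t$ in $L^2(0,T;H^{-1})$. Along a subsequence, $\rho u_j\to\rho u$ in $C([0,T];H^{-1})$ and $w_j\rightharpoonup w$ in $L^2(0,T;H^1)$. So for every bounded function $\xi$ we can pass to the limit in
\[
\int_0^T\!\int_\cM(w_j-\Phi_j(\xi))(u_j-\xi)\,do(t)\,dt\ge0 .
\]
Taking $\xi=u\pm\epsilon\phi$ and letting $\epsilon\to0$ gives $w=\Phi(u)$. This is Minty's argument.
\end{proof}

\begin{lemma}\label{steady}
Let $\Gamma$, $v$ and $f$ be smooth and independent of time. For every $u_0\in L^\infty(\Gamma)$ there is a unique weak solution $S_tu_0$, and the semigroup $S_t$ preserves order and mass. If $\Phi$ is regular, periodic weak solutions are classical.
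\end{lemma}
\begin{proof}
The equation is $u_t=\Delta\Phi(u)-\nabla\cdot(uv)-f$. For two solutions of equal mass, solve $-\Delta q=u_1-u_2$. As $\Phi$ is monotone,
\[
\frac12\frac{d}{dt}\int_\Gamma|\nabla q|^2\le-\int_\Gamma\Delta q\;v\cdot\nabla q
=\int_\Gamma\Big(\nabla v(\nabla q,\nabla q)-\tfrac12|\nabla q|^2\,\nabla\cdot v\Big)\le C\int_\Gamma|\nabla q|^2 .
\]
This proves uniqueness. For existence and preservation of order, smooth the initial data by the heat flow and apply Lemmas \ref{ivp}--\ref{limit}. If $\Phi$ is regular, this approximation also shows that $S_Tu_0\in C^{2+\alpha}(\Gamma)$, which gives the last assertion.
\end{proof}

\subsection{A maximum principle for the mass}
Let $\Phi$ be regular and $u$ a classical solution. Fix a positive periodic weight $\omega\in C^1(\overline{\cG_t})$ and set
\[
d\mu_t:=\omega\,d\sigma,\qquad \ell(t):=\mu_t(\Gamma(t)),\qquad z:=u/\omega .
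\]
When a set $E\subset\Gamma(t)$ is carried by the flow, its measure changes at the rate
\[
\dot\mu_t(E):=\int_E(\partial^\bullet\omega+\omega\,\nabla\cdot v)\,d\sigma .
\]
For $0\le s\le\ell(t)$ we define the concentration function
\[
M(s,t):=\max\Big\{\int_Eu\,d\sigma:\ \mu_t(E)=s\Big\}=\min_{k\in\R}\Big\{ks+\int_{\Gamma(t)}(z-k)_+\,d\mu_t\Big\}.
\]
It is continuous, and concave in $s$. At $s=0$ and $s=\ell(t)$ its values are $0$ and $m(t)$, and its slopes are $\max z(\cdot,t)$ and $\min z(\cdot,t)$.

\begin{lemma}\label{touch}
Let $t_0>0$ and $0<s_0<\ell(t_0)$. Near $(s_0,t_0)$ let $B(s,t)$ be of class $C^1$, and $C^2$ in $s$. Suppose that $M\le B$ near $(s_0,t_0)$ for $t\le t_0$, with equality at $(s_0,t_0)$. At this point put $k:=B_s$ and $b:=-B_{ss}$, and assume $b>0$. Then $E:=\{z(\cdot,t_0)>k\}$ satisfies $\mu_{t_0}(E)=s_0$, and there is a number $p\ge\Per(E)\min\omega(\cdot,t_0)$ such that
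\begin{equation}\label{contact}
B_t+a_-b\,p^2\le a_+L|k|\,p-k\,\dot\mu_{t_0}(E)-\int_Ef\,d\sigma .
\end{equation}
Here $a_-$ and $a_+$ are the minimum and maximum of $\Phi'(k\omega)$ on $\Gamma(t_0)$, and $L:=|\nabla\log\omega|_0$.
\end{lemma}
\begin{proof}
We first work at time $t_0$. For $h\in\R$,
\[
M^*(h):=\int(z-h)_+\,d\mu=\max_s\{M(s)-hs\},
\]
and the maximizers form the interval $[\mu(z>h),\mu(z\ge h)]$. Let $0<b'<b$. Near $s_0$,
\[
M(s)\le M(s_0)+k(s-s_0)-\tfrac12b'(s-s_0)^2 .
\]
By concavity, $s_0$ is the only maximizer for $h=k$. Hence $\mu(z=k)=0$, $\mu(E)=s_0$ and $\int_Eu\,d\sigma=M(s_0)$. The maximizers for $h=k\pm\epsilon$ tend to $s_0$ as $\epsilon\to0$. Therefore $M^*(k\pm\epsilon)\le M^*(k)\mp\epsilon s_0+\epsilon^2/(2b')$ for small $\epsilon$. With $\psi_\epsilon(r):=\epsilon^{-2}(\epsilon-|r-k|)_+$ we obtain
\[
\int\psi_\epsilon(z)\,d\mu=\frac{M^*(k+\epsilon)-2M^*(k)+M^*(k-\epsilon)}{\epsilon^2}\le\frac1b+o(1).
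\]

Put $p_\epsilon:=\int\psi_\epsilon(z)|\nabla z|\,d\mu$ and $\chi_\epsilon(r):=\int_{-\infty}^r\psi_\epsilon$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
-\int\chi_\epsilon(z)\Delta\Phi(u)\,d\sigma
&=\int\psi_\epsilon(z)\Phi'(\omega z)\big(|\nabla z|^2+z\nabla z\cdot\nabla\log\omega\big)\,d\mu\\
&\ge(a_-b-o(1))\,p_\epsilon^2-(a_+L|k|+o(1))\,p_\epsilon .
\end{align*}
The left side is bounded, so $p_\epsilon$ has a finite limit point $p$. Since $\chi_\epsilon(z)\to1_E$ in $L^1$, lower semicontinuity of the total variation gives $p\ge\Per(E)\min\omega$. In the limit,
\[
-\int_E\Delta\Phi(u)\,d\sigma\ge a_-bp^2-a_+L|k|p .
\]

Finally, let $E(t)$ be the image of $E$ under the flow. The function $\int_{E(t)}u\,d\sigma-B(\mu_t(E(t)),t)$ is nonpositive just before $t_0$ and vanishes at $t_0$. Its left derivative there,
\[
\int_E(\Delta\Phi(u)-f)\,d\sigma-k\,\dot\mu_{t_0}(E)-B_t,
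\]
is thus nonnegative. This proves \eqref{contact}.
\end{proof}

\section{Periodic solutions: Results}
The first step reduces the periodic problem to a bound that is uniform in time.

\begin{proposition}\label{attr}
Let $\Phi$ be regular. There is at most one classical periodic solution of each mass. If a classical solution $u$ satisfies $|u|\le Q$ for all $t\ge0$, then there is a classical periodic solution $u^*$ of the same mass with $|u^*|\le Q$, and $|u(\cdot,t)-u^*(\cdot,t)|_0$ tends to zero exponentially.
\end{proposition}

Such bounds come from Lemma \ref{touch}. We state them for the approximations $\Phi_j$, so that they also serve for degenerate laws.

\begin{proposition}\label{bounds}
Consider one of the following two cases.
\begin{itemize}
\item[(a)] The motion is periodic and $K:=H$.
\item[(b)] The motion is cyclic, $\Phi$ satisfies \eqref{D}, and $K:=\Phi$.
\end{itemize}
Assume \eqref{A1}, and also \eqref{A2} unless $f=0$. Then for every $u_0\in C^{2+\alpha}(\Gamma(0))$ there is a constant $Q$ such that, for all large $j$, the solution $u_j$ for $\Phi_j$ with initial value $u_0$ satisfies $|u_j|\le Q$ for all $t\ge0$. In case \textup{(b)} with $f=0$, condition \eqref{A1} is not needed either.
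\end{proposition}

Case (a), together with examples on the sphere, gives the main theorem.

\begin{theorem}\label{main}
Let $n\ge1$ and let $\Phi:\R\to\R$ be continuous and nondecreasing.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a periodic weak solution for every periodic motion, every $f\in\cH_\alpha(\cG_t)$ satisfying \eqref{fzero} and every mass if and only if $H$ satisfies \eqref{A1} and \eqref{A2}.
\item[(ii)] For $f=0$, it has a periodic weak solution for every periodic motion and every mass if and only if $H$ satisfies \eqref{A1}.
\item[(iii)] Let $\Phi$ be regular, and assume the condition in \textup{(i)}, or that in \textup{(ii)} if $f=0$. Then for each mass there is exactly one periodic solution in $\cH_{2+\alpha}(\cG_t)$. Every classical solution of that mass converges to it uniformly at an exponential rate.
\end{itemize}
\end{theorem}

For $\Phi(u)=u$ we have $H(\pm\infty)=\pm\infty$. So Theorem \ref{main} contains the theorem of \cite{EF} on moving hypersurfaces, without the assumption that the motion is cyclic. The variant in \cite{EF} in which \eqref{fzero} is dropped and $u(\cdot,T)-u(\cdot,0)$ is a constant follows on subtracting a suitable multiple of $t$ from $u$.

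Uniqueness can fail if $\Phi$ is not regular. On the unit sphere take $\Phi(u)=|u|u$, $v=\nabla(x_{n+1}^2)$ and $f=0$. Then $\frac12(x_{n+1}^2-\frac12)_+$, multiplied by the indicator function of either hemisphere, is a stationary solution.

Case (b) gives the corresponding result for the class of motions used in \cite{EF}.

\begin{theorem}\label{cyclic}
Let $\Phi$ be continuous and nondecreasing and satisfy \eqref{D}.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a periodic weak solution for every cyclic motion, every $f\in\cH_\alpha(\cG_t)$ satisfying \eqref{fzero} and every mass if and only if $\Phi$ satisfies \eqref{A1} and \eqref{A2}.
\item[(ii)] For $f=0$, it has a periodic weak solution for every cyclic motion and every mass.
\end{itemize}
If $\Phi$ is regular, then the conclusions of Theorem \ref{main}\,\textup{(iii)} hold for cyclic motions whenever $f=0$ or the condition in \textup{(i)} is satisfied.
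\end{theorem}

One might expect that, for cyclic motions, every increasing diffeomorphism $\Phi$ of $\R$ admits periodic solutions. This is false.

\begin{theorem}\label{counter}
For $n=2$ there are a smooth cyclic motion, a smooth $f$ satisfying \eqref{fzero}, and an odd function $\Phi\in C^\infty(\R)$ with $\Phi'>0$ and $\Phi(\R)=\R$, such that \eqref{eq} has no periodic weak solution of mass zero.
\end{theorem}

We do not know whether \eqref{D} is needed in Theorem \ref{cyclic}\,(ii).

Finally, we return to linear diffusion. Let $\mu_t$ be the area measure of $\Gamma(t)$ normalized to have total mass one. Suppose that, whenever $0<\mu_t(E)<1$,
\begin{equation}\label{class}
I(\mu_t(E))\le R(t)\frac{\Per(E)}{|\Gamma(t)|},\qquad R(t)\,|\dot\mu_t(E)|\le\beta\,\frac{\Per(E)}{|\Gamma(t)|}.
\end{equation}
Here $\beta>0$, and the length scale $R>0$ is continuous and periodic. The function $I$ is continuous on $(0,1)$, and $I(s)=I(1-s)\ge cs^{1-1/n}$ for $s\le\frac12$, with some $c>0$.

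Every periodic motion satisfies such bounds. This follows from \eqref{iso} and from $|\dot\mu_t(E)|\le s(1-s)\osc(\nabla\cdot v)$, where $s=\mu_t(E)$. Adding a divergence-free tangential field to $v$ does not affect them. Define
\begin{equation}\label{lambda}
r(s):=\int_0^s\frac{ds'}{I(s')},\qquad \tau(t):=\int_0^t\frac{dt'}{R(t')^2},\qquad
\lambda:=\inf_{\varphi}\frac{\int_0^{1/2}e^{\beta r}\varphi'^2\,ds}{\int_0^{1/2}e^{\beta r}I^{-2}\varphi^2\,ds},
\end{equation}
where the infimum is over nonzero $\varphi\in H^1(0,\frac12)$ with $\varphi(0)=0$.

\begin{theorem}\label{linear}
Let $\Phi(u)=u$ and assume \eqref{class}. Then $\lambda>0$, and the following hold.
\begin{itemize}
\item[(i)] Every classical solution $u$ and the periodic solution $u^*$ of the same mass satisfy
\[
|\Gamma(t)|\,|(u-u^*)(\cdot,t)|_0\le C(I,\beta)\,e^{-\lambda\tau(t)}\,|\Gamma(0)|\,|(u-u^*)(\cdot,0)|_0 .
\]
\item[(ii)] If $f=0$ and the mass is positive, then $u^*>0$ and
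\[
\sup_{\cG_t}|\Gamma(t)|u^*\le e^{\beta r(1)}\inf_{\cG_t}|\Gamma(t)|u^* .
\]
\end{itemize}
Both $\lambda$ and $e^{\beta r(1)}$ are optimal in the following sense. If $I$ is the isoperimetric function of the unit sphere with normalized measure, then for every $n$, every $\beta$ and every smooth $R$, neither constant can be improved in the class of periodic motions satisfying \eqref{class}.
\end{theorem}

\section{Periodic solutions: Proofs}

\noindent{\bf Proof of Proposition \ref{attr}.}
Uniqueness follows from the strict contraction in Lemma \ref{contr}. Let $|u|\le Q$. By \eqref{fzero}, $u$ and $u(\cdot,\cdot+T)$ have the same mass. Hence $\|u((i+1)T)-u(iT)\|_1\le C\vartheta^i$, and $u(iT)$ converges in $L^1$. By Lemma \ref{ivp} this sequence is bounded in $C^{2+\alpha}(\Gamma(0))$, so its limit lies in that space.

Let $u^*$ be the solution starting from the limit. By Lemma \ref{contr} it is periodic, and $\|u(t)-u^*(t)\|_1\le C\vartheta^{t/T}$. The gradients of $u$ and $u^*$ are bounded for all time by Lemma \ref{ivp}. Interpolation gives exponential convergence in the supremum norm, and hence also $|u^*|\le Q$.\hfill$\Box$

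\medskip
\noindent{\bf Proof of Proposition \ref{bounds}.}
We first construct barriers for $M$. We then use them to bound the solutions in $L^1$, and finally in $L^\infty$.

In case (a) we take $\omega=1$. In case (b) we take $\omega=1/\rho$. This weight is periodic because the motion is cyclic, and it gives $\dot\mu_t=0$. Let $\ell_0:=\min\ell$ and $\ell_1:=\max\ell$. By \eqref{iso} there are $\iota,C_0>0$ such that, in Lemma \ref{touch},
\begin{equation}\label{geo}
p\ge\iota\,s_0^{1-1/n}\quad\text{if }s_0\le\ell(t_0)-\tfrac14\ell_0,\qquad
|\dot\mu_{t_0}(E)|+\int_E|f|\,d\sigma\le C_0s_0 .
\end{equation}
We write $K_j$ for $H_j$ or $\Phi_j$, respectively.

\smallskip
\textit{Step i).} Constants $\Lambda,\Lambda_0\ge0$ and $\xi_0\ge1$ will be fixed below, independently of $j$. Given $y$, define
\[
K_j(V(s))=K_j(y)-\Lambda s^{2/n},\qquad U(s):=V(s)\exp\big(-\Lambda_0s^{1/n}\sgn y\big),\qquad B_y(s):=\int_0^sU .
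\]
We use these functions only on intervals $[0,s_1]\subset[0,\ell_1]$ on which $V$ is defined and $|V|\ge\xi_0$. There $B_y$ is concave and $\gamma^{-1}\le U/V\le\gamma$, where $\gamma:=\exp(\Lambda_0\ell_1^{1/n})$.

\smallskip
\emph{Claim. Let $s_*$ be continuous with $0<s_*(t)\le\min\{s_1,\ell(t)-\ell_0/4\}$. Consider the region $0\le s\le s_*(t)$, $0\le t\le t_1$. If a classical solution for $\Phi_j$ satisfies $M\le B_y$ on the sides $t=0$ and $s=s_*(t)$, then $M\le B_y$ in the whole region. In particular $z\le y$ for $t\le t_1$.}

\smallskip
If not, then for some $\epsilon>0$ the function $M$ reaches $B_y+\epsilon$ at a first time $t_0>0$, at a point $0<s_0<s_*(t_0)$. We show that \eqref{contact} cannot hold there.

In case (a) take $\Lambda_0=0$ and $\xi_0=1$. Then $L=0$ and $a_-b=(1+|k|)\frac{2\Lambda}{n}s_0^{2/n-1}$. So \eqref{contact} and \eqref{geo} give $2\Lambda\iota^2/n\le C_0$. We choose $\Lambda$ so large that this is false.

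In case (b) we have $b=b_1+b_2$, where
\[
b_1=\frac{\Lambda_0}{n}|k|\,s_0^{1/n-1},\qquad b_2=\frac{2\Lambda}{n}\,\frac UV\,\frac{s_0^{2/n-1}}{\Phi_j'(V)} .
\]
After enlarging $N$, condition \eqref{D} gives $\Phi_j'(\kappa\xi)\le\max\{\kappa,1/\kappa\}^N\Phi_j'(\xi)$ for $\kappa>0$, provided that $|\xi|$ and $|\kappa\xi|$ exceed a fixed constant. Put $C_1:=(\max\omega/\min\omega)^N$ and $\Lambda_0:=1+nC_1L/\iota$. Then choose $\xi_0$ so large that this inequality applies to the arguments $V$ and $\omega U$. Now $a_+\le C_1a_-$ and $a_-\ge c\,\Phi_j'(V)$. Hence
\[
a_-b_1p^2>a_+L|k|p,\qquad a_-b_2p^2\ge c'\Lambda s_0,
\]
with $c'>0$ independent of $\Lambda$, $y$ and $j$. This contradicts \eqref{contact} if $\Lambda=C_0/c'$. If $f=0$, we can and do take $\Lambda=0$ in case (b). The claim is proved. The same constants work for the reflected problem.

\smallskip
\textit{Step ii).} We show that $\|u_j(t)\|_1$ is bounded uniformly in $t$ and in large $j$. By Lemma \ref{contr} it suffices to do so for one initial value. If $f=0$, we take zero. Otherwise \eqref{A2} holds, and by reflection we may assume $K(\infty)=\infty$. Then also $K_j(\infty)=\infty$. We shall find a solution that stays positive, so that its $L^1$ norm equals $m(t)$.

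Put $C_f:=\int_0^T\int_{\Gamma(t)}|f|\,d\sigma\,dt$. Choose successively $\xi_1,\xi_2,\xi_3$ such that
\[
K(\xi_1)>K(\xi_0)+\Lambda\ell_1^{2/n},\qquad
\frac{\xi_2\ell_0}{4\gamma}\ge C_f+\gamma\xi_1\ell_1,\qquad
K(\xi_3)>K(\xi_2)+\Lambda\ell_1^{2/n}.
\]
These inequalities persist for $K_j$ when $j$ is large. Consider the solution $u$ for $\Phi_j$ with $z(\cdot,0)\equiv\xi_3$. The function $m$ is periodic and independent of $j$. Its maximum $m^*$ satisfies $m^*\ge\xi_3\ell_0$ and $m^*-m(t)\le C_f$.

For $y\ge\xi_3$ we have $V\ge\xi_2$ on $[0,\ell_1]$. The value $B_y(\ell_0/2)$ is continuous in $y$, less than $m^*$ at $y=\xi_3$, and unbounded. Choose $y\ge\xi_3$ with $B_y(\ell_0/2)=m^*$.

Suppose that $u$ has a first zero at time $t_1$. Up to that time $M(\ell_0/2,t)\le m^*$. Also $M(s,0)=\xi_3s\le B_y(s)$ for $s\le\ell_0/2$, by concavity. The claim with $s_*=\ell_0/2$ yields
\[
M(\tfrac14\ell_0,t)\le B_y(\tfrac14\ell_0)\le m^*-\frac{\xi_2\ell_0}{4\gamma}\qquad(t\le t_1).
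\]
Let $\tilde M$ be the concentration function of $-u$. Passing to complements, we find
\[
\tilde M(\ell(t)-\tfrac14\ell_0,t)=M(\tfrac14\ell_0,t)-m(t)\le-\gamma\xi_1\ell_1\qquad(t\le t_1).
\]
Moreover $\tilde M(s,0)=-\xi_3s\le-\gamma\xi_1s$. For the reflected problem, the barrier with $y=-\xi_0$ is defined on $[0,\ell_1]$ and has $-\xi_1\le V\le-\xi_0$. It is therefore at least $-\gamma\xi_1s$. The claim with $s_*(t)=\ell(t)-\ell_0/4$ gives $-z\le-\xi_0$ up to time $t_1$. This is a contradiction, so $u$ stays positive.

\smallskip
\textit{Step iii).} We now treat the given initial value $u_0$. By Step ii) there is a constant $Q_1\ge\ell_0|u_0/\omega|_0$ with $\|u_j(t)\|_1\le Q_1$ for all $t$ and all large $j$.

Let $\Lambda>0$. Condition \eqref{A1} implies $K(\infty)>K(\xi_0)$. Fix $0<s_1\le\ell_0/2$ with $\Lambda s_1^{2/n}<K(\infty)-K(\xi_0)$. If $y$ is large, and then $j$ is large, we have $V\ge\xi_0$ on $[0,s_1]$ and
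\[
\gamma B_y(s_1)\ge\int_0^{s_1}V\,ds=\int_0^y\min\Big\{s_1,\Big(\frac{K_j(y)-K_j(\xi)}{\Lambda}\Big)^{n/2}\Big\}\,d\xi .
\]
Let first $j\to\infty$ and then $y\to\infty$. By monotone convergence and \eqref{A1}, the right side tends to infinity. So there is a $y$ such that $B_y(s_1)\ge Q_1$ for all large $j$. If $\Lambda=0$, this holds with $s_1=\ell_0/2$ and without \eqref{A1}, since $V\equiv y$.

Now $M(s_1,t)\le Q_1\le B_y(s_1)$, and $M(s,0)\le Q_1s/s_1\le B_y(s)$ for $s\le s_1$. The claim with $s_*=s_1$ gives $u_j\le y\omega$ for all time. The lower bound follows by reflection.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorems \ref{main} and \ref{cyclic}.}
\textit{Sufficiency.} For regular $\Phi$, existence, uniqueness and attraction follow from Propositions \ref{attr} and \ref{bounds}. For general $\Phi$, apply these propositions with a constant initial value of the prescribed mass. They give uniformly bounded periodic solutions for $\Phi_j$, for all large $j$. Lemma \ref{limit} then gives a periodic weak solution of that mass.

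\smallskip
\textit{Necessity.} Let $\Gamma(t)=S^n$, with polar angle $\theta\in[0,\pi]$. Take $v=-\nabla W$ and $f=\Delta F$, where $W$ and $F$ are smooth functions of $\cos\theta$, and let $X$ be the flow of $v$.

Suppose that $\bar u$ is a periodic weak solution. Let $u$ be the supremum, in the lattice $L^\infty(S^n)$, of the functions $\bar u(t)\circ O$. Here $t\in[0,T]$, and $O$ runs through the orthogonal maps fixing the poles. Each map $S_t$ of Lemma \ref{steady} sends this family onto itself. Hence $S_tu\ge u$, and equality holds because mass is preserved. Thus $u$ is a stationary solution that depends only on $\theta$, and its mass is at least that of $\bar u$.

Testing with functions of $\theta$ shows that $w:=\Phi(u)$ is Lipschitz and that, almost everywhere,
\begin{equation}\label{ode}
w'=F'-uW',\qquad H(u)'=\frac{w'}{1+|u|}.
\end{equation}
The second identity is the chain rule. Indeed, $H(u)$ is a Lipschitz function of $w$, with derivative $1/(1+|u|)$ except at the countably many values that $\Phi$ takes more than once. Where $w$ has one of these values, both sides vanish almost everywhere.

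First take $W=-\cos\theta$ and $F=0$, so that $w'=-u\sin\theta$. At almost every $\theta_0$ with $u(\theta_0)>1$ we have $w(\theta_0)\ge\Phi(1)$ and $w'(\theta_0)<0$. Since $w$ decreases wherever $w>\Phi(1)$, it follows that $w>\Phi(1)$, and so $u>1$, on $(0,\theta_0)$. Integrating \eqref{ode} gives
\[
1-\cos\theta_0\le2\big(H(\infty)-H(u(\theta_0))\big).
\]
Consequently $|\{u>k\}|\le C(H(\infty)-H(k))^{n/2}$ for $k\ge1$. If the first integral in \eqref{A1} is finite for $H$, the masses of periodic solutions are therefore bounded above. The second integral is treated by reflection. So \eqref{A1} is necessary in Theorem \ref{main}\,(i) and (ii).

Next take $W=-\kappa\cos^2\theta$ and $F=2\kappa\cos\theta$ with $\kappa>0$. Then
\[
w'=-2\kappa\sin\theta\,(1+u\cos\theta).
\]
As $u$ is bounded, $w$ is strictly decreasing near $\pi/2$. If $w(\pi/2)\ge\Phi(0)$, it follows as before that $u>0$ on $(0,\pi/2)$. Otherwise $u<0$ on $(\pi/2,\pi)$. On the respective interval, $-H(u)'\ge2\kappa\sin\theta\,|\cos\theta|$. Hence $H(\infty)-H(-\infty)\ge\kappa$. Since $\kappa$ is arbitrary, \eqref{A2} is necessary in Theorem \ref{main}\,(i).

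Finally take $W=0$, which gives a cyclic motion, and $F=\kappa\cos\theta$. Then $\Phi(u)-\kappa\cos\theta$ is constant. Thus $\Phi(\infty)-\Phi(-\infty)\ge2\kappa$ and $\kappa(1-\cos\theta)\le\Phi(\infty)-\Phi(u)$. As above, this shows that $\Phi$ must satisfy \eqref{A2} and \eqref{A1} in Theorem \ref{cyclic}\,(i).\hfill$\Box$

\medskip
Theorem \ref{counter} is proved in the Appendix.

\medskip
\noindent{\bf Proof of Theorem \ref{linear}.}
We take $\omega=1/|\Gamma(t)|$, so that $\ell=1$, $L=0$ and $z=|\Gamma(t)|u$.

\smallskip
\textit{Step i).} Let $f=0$. Suppose that $B$ is continuous on $[0,1]\times[0,\infty)$, and that for $0<s<1$ it has the smoothness required in Lemma \ref{touch} and satisfies
\begin{equation}\label{model}
B_{ss}<0,\qquad I^2B_{ss}+\beta I|B_s|=R^2B_t\le0 .
\end{equation}
We claim that $M\le B$ everywhere if this holds for $t=0$ and for $s\in\{0,1\}$. Otherwise $M$ reaches $B+\epsilon(1+t)$ at a first time, for some $\epsilon>0$. By \eqref{contact} and \eqref{class}, the number $q:=Rp$ satisfies $q\ge I(s_0)$ and
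\[
R^2(B_t+\epsilon)\le-bq^2+\beta|k|q .
\]
By \eqref{model} we have $bI\ge\beta|k|$. So the right side decreases in $q\ge I$, and it is at most $-bI^2+\beta|k|I=R^2B_t$. This contradiction proves the claim.

To obtain (ii), let $m_0>0$ be the mass and take
\[
B(s):=m_0\int_0^se^{-\beta r}\Big/\int_0^1e^{-\beta r},
\]
which satisfies \eqref{model}. The solution with constant initial value has $M(s,0)=m_0s\le B(s)$. Hence $M\le B$, with equality at $s=0$ and $s=1$. Comparing slopes gives $B'(1)\le z\le B'(0)$. By Theorem \ref{main}\,(iii) these bounds pass to $u^*$.

\smallskip
\textit{Step ii).} In \eqref{lambda} we have $\varphi(s)^2\le s\int\varphi'^2$, and $s/I^2$ is integrable on $(0,\frac12)$. So $\lambda>0$, and by dominated convergence the infimum is attained by some $\varphi\ge0$. The Euler--Lagrange equation is
\[
e^{\beta r(s)}\varphi'(s)=\lambda\int_s^{1/2}e^{\beta r}I^{-2}\varphi .
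\]
Thus $\varphi$ is increasing and $\varphi'(\frac12)=0$. The same identity improves a bound $\varphi\le Cs^\delta$ to $\varphi\le Cs^{\min\{1,\delta+1/n\}}$. Starting from $\delta=\frac12$, we reach $\varphi\le Cs$ in finitely many steps.

Normalize $\varphi(\frac12)=\frac12$ and set $\varphi(1-s):=\varphi(s)$. Then $\varphi\in C^2(0,1)$ and $I^2\varphi''+\beta I|\varphi'|=-\lambda\varphi$. In particular $\varphi''<0$ and $\varphi\ge\min\{s,1-s\}$.

The difference $u-u^*$ solves the equation with $f=0$ and has mass zero. Its concentration function satisfies $M(s,0)\le A\min\{s,1-s\}$, where $A:=|\Gamma(0)|\,|(u-u^*)(\cdot,0)|_0$. Step i) gives $M(s,t)\le Ae^{-\lambda\tau(t)}\varphi(s)$. Divide by $s$ and let $s\to0$. Doing the same for $u^*-u$ proves (i).

\smallskip
\textit{Step iii).} It remains to prove optimality. If $s(\theta)$ is the normalized area of a cap of angle $\theta$ in $S^n$, then $I(s(\theta))=s'(\theta)$. So $r(s(\theta))=\theta$ and $r(1)=\pi$. Let $W=W(\theta)$ be smooth on $S^n$ with $|W'|\le\beta$, and let $Y_\tau$ be the flow of $-\nabla W$. The motion $X(x,t):=R(t)Y_{\tau(t)}(x)$ satisfies \eqref{class}, by the spherical isoperimetric inequality and the divergence theorem. For $f=0$, the function $z$, regarded as a function on $S^n$ and of $\tau$, solves
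\[
z_\tau=\nabla\cdot(\nabla z+z\nabla W).
\]
The periodic solutions are the multiples of $e^{-W}$. Letting $W\to\beta\theta$ uniformly shows that (ii) is optimal.

There is also a solution of mass zero that decays exactly like $e^{-\lambda_W\tau}$, where
\[
\lambda_W=\min\Big\{\frac{\int|\nabla\psi|^2e^{-W}}{\int\psi^2e^{-W}}:\ \psi\ne0,\ \int\psi e^{-W}=0\Big\}.
\]
Take $W$ symmetric about the equator, and let $W\to\beta\min\{\theta,\pi-\theta\}$ uniformly. As test function use $\psi=e^{\beta\theta}\varphi'(s(\theta))$ for $\theta\le\pi/2$, continued as an odd function across the equator. It is Lipschitz, because $\psi_\theta=-\lambda e^{\beta\theta}\varphi/I$ for $\theta<\pi/2$. Its Rayleigh quotient tends to
\[
\lambda^2\int_0^{1/2}e^{\beta r}I^{-2}\varphi^2\,ds\Big/\int_0^{1/2}e^{\beta r}\varphi'^2\,ds=\lambda .
\]
Hence $\limsup\lambda_W\le\lambda$, and the rate in (i) is optimal.\hfill$\Box$

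\section{Appendix}
Here we prove Theorem \ref{counter}. The function $\Phi$ will be a staircase with sharp and widely separated steps. Near a stagnation point of the flow, a source pushes the solution over one step after another. The mechanism is related to the power-like solutions of the elliptic operators of Gilbarg and Serrin \cite{GS}.

Let $(r,\theta)$ now denote polar coordinates for $(x_1,x_2)$. Choose a smooth closed convex surface of revolution about the $x_3$-axis that lies in $\{r\le\frac12\}$, is symmetric under $x_3\mapsto-x_3$, and contains a flat disc $\{x_3=1,\ r\le\varrho_0\}$. Put
\[
\omega:=1+r^2\cos2\theta .
\]
The flow of the vector field $\omega^{-1}\partial_\theta$ is the identity at time $T=2\pi$, because $\int_0^{2\pi}\omega\,d\theta=2\pi$. Let $\Gamma$ and $v$ be the images of this surface and this field under $x\mapsto(x_1/2,x_2,x_3)$, and let $f:=-x_3$. This defines a cyclic motion, and \eqref{fzero} holds by symmetry. In the original coordinates, the stationary equation on the flat disc is
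\[
\cA\Phi(u)-\partial_\theta(u/\omega)+1=0,\qquad \cA:=4\partial_1^2+\partial_2^2 .
\]
We write $D_\varrho$ for the closed disc $\{r\le\varrho\}$ and $\langle\cdot\rangle$ for the mean over $\theta$. The next lemma gives a subsolution of the averaged equation that climbs one step.

\begin{lemma}\label{step}
Let $0<\varrho\le\varrho_0$. There are radii $0<\varrho'<r_*<\varrho$, an odd function $\Theta\in C^\infty(\R)$ with $\Theta'>0$ on $(-1,1)$ and $\Theta=1$ on $[1,\infty)$, and a smooth radial function $Z$ on $D_{r_*}$, such that
\[
\omega Z>1\ \text{ on }D_{\varrho'},\qquad Z(r_*)<0,\qquad \langle\cA\Theta(\omega Z)\rangle>-1\ \text{ on }[0,r_*].
\]
\end{lemma}
\begin{proof}
For $w=\Theta(\omega Z)$ put
\[
Y:=\langle(1+3\cos^2\theta)(1-w)\rangle,\qquad G:=3\langle w\cos2\theta\rangle,\qquad J:=rY'-G .
\]
For radial $\phi$ we have $\cA\phi=(1+3\cos^2\theta)\phi''+(1+3\sin^2\theta)\phi'/r$. Testing with such functions gives $r\langle\cA w\rangle=-J'$. So for $r>0$ the required inequality is $J'<r$.

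If $Z\ge0$, then on each circle $w$ is a nondecreasing function of $\cos2\theta$ with values in $[0,1]$. Hence $0\le G\le3Y$ and $Y\le\frac52$, with $Y=\frac52$ exactly when $Z=0$.

Suppose for a moment that $1-w$ is the indicator function of a set $\{\cos2\theta<c\}$. Then $G=G_0(Y)$ for a fixed continuous function $G_0$ on $[0,\frac52]$, which is positive in the interior. As $Y\to0$ the set shrinks to $\theta=\pm\pi/2$, so
\begin{equation}\label{three}
G_0(Y)/Y\to3\qquad(Y\to0).
\end{equation}

Let $r_1>0$ be small, to be fixed in terms of $\varrho$ only. Choose $\Theta$ with $\Theta(1-\delta)\le\delta$. For $r_1\le r\le\varrho$ and $Z\ge0$, the function $w$ then differs from $1_{\{\omega Z\ge1\}}$ by at most $\delta$, except where $\cos2\theta$ lies in an interval of length $C\delta/r_1^2$. We fix $\delta$ so small that, for all such $r$ and $Z$,
\begin{equation}\label{close}
|G-G_0(Y)|\le r_1^2/4 .
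\end{equation}

We start with the constant $Z=1/(1-r_1^2)$ and put $\varrho':=r_1/2$. Then $w=1$ on $D_{r_1}$ and $Y>0$ for $r>r_1$. By continuity, $J'<r$ up to a radius slightly larger than $r_1$. There are $r_2>r_1$ arbitrarily close to $r_1$ with $J(r_2)>0$. Indeed, otherwise $rY'\le3Y$ to the right of $r_1$, which forces $Y=0$ there.

Fix such an $r_2$. Extend $J$ from a neighbourhood of $[0,r_2]$ to a smooth function $\hat J$ such that $\hat J>0$ and $\hat J'<r$ for $r\ge r_2$, and $\hat J'=r/2$ for $r\ge\frac43r_1$. Then $\hat J\ge r^2/8$ for $r\ge2r_1$. We continue $Z$ beyond $r_2$ by solving
\[
rY'=G+\hat J .
\]
Here $Y$ and $G$ are smooth functions of $(r,Z)$, and $\partial Y/\partial Z<0$ whenever $Z\ge0$ and $Y>0$. So this is a regular differential equation for $Z$. Along its solution $Y$ increases while $Z\ge0$. The solution therefore exists until $Z=0$ or $r=\varrho$. By \eqref{close},
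\[
rY'\ge G_0(Y)+r^2/16\qquad(r\ge2r_1).
\]

Suppose that $Z>0$ for all $r<\varrho$. First, $Y(3r_1)\ge r_1^2/8$. By \eqref{three} there is an $\eta>0$ with $G_0(Y)\ge\frac52Y$ on $[0,\eta]$. So $Y$ grows at least like $r^{5/2}$ until it reaches $\eta$, and this happens before $r=Cr_1^{1/5}$. Since $G_0$ is positive in the interior, $Y$ reaches $\frac52-\varrho^2/50$ before $r=C(\varrho)r_1^{1/5}$. We choose $r_1$ so that this radius is less than $\varrho/2$. On $[\varrho/2,\varrho]$ the function $Y$ gains at least $3\varrho^2/128>\varrho^2/50$, which contradicts $Y\le\frac52$.

Hence $Z$ reaches zero at a radius less than $\varrho$, and $Y'>0$ there. Slightly beyond this radius $Y>\frac52$, that is, $Z<0$. This gives $r_*$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{counter}.}
Starting from $\varrho_0$, apply Lemma \ref{step} repeatedly, with $\varrho=\varrho_{j-1}$ and $\varrho_j:=\varrho'$. This gives functions $\Theta_j$, and functions $Z_j$ on discs $\Omega_j$ with $D_{\varrho_j}\subset\Omega_j\subset D_{\varrho_{j-1}}$. Put $w_j:=\Theta_j(\omega Z_j)$ and
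\[
P_j:=\int_0^\theta\big(\cA w_j-\langle\cA w_j\rangle\big)\,d\theta',\qquad \underline u_j:=\omega\,(k_jZ_j+P_j),
\]
where the levels $k_j$ are still to be chosen. The function $P_j$ is smooth, since it is periodic in $\theta$ and vanishes near the origin. As $k_j\to\infty$, we have $\Theta_j(\underline u_j/k_j)\to w_j$ in $C^2(\Omega_j)$. So for large $k_j$ there is an $\epsilon_j>0$ with
\begin{equation}\label{sub}
\cA\Theta_j(\underline u_j/k_j)-\partial_\theta(\underline u_j/\omega)+1\ge\epsilon_j\quad\text{on }\Omega_j ,
\end{equation}
and moreover $\underline u_j>k_j$ on $D_{\varrho_j}$ and $\underline u_j<0$ on $\partial\Omega_j$.

Let $k_0:=0$. Choose $k_j\ge k_{j-1}+1$ successively, so large that these properties hold and that
\begin{equation}\label{tail}
\|\Theta_j(\cdot/k_j)\|_{C^j([-j,j])}\le2^{-j},\qquad
|\cA\Theta_j(\underline u_i/k_j)|\le2^{-j}\epsilon_i\ \text{ on }\Omega_i\ \text{ for }i<j .
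\end{equation}
Define $\Phi(u):=\sum_{j\ge1}\Theta_j(u/k_j)$. This function is smooth and odd, with $\Phi'>0$ and $\Phi(k_j)\ge j$.

Suppose that $u$ is a periodic weak solution of mass zero. It is classical by Lemma \ref{steady}. By the uniqueness in Proposition \ref{attr}, it is stationary and odd in $x_3$.

We use the following comparison. Let $\Omega\subset\Gamma$ be a smooth domain and $\underline u\in C^2(\overline\Omega)$, with $\underline u\le u$ on $\partial\Omega$. Suppose that
\[
\Delta\Phi(\underline u)-\nabla\cdot(\underline uv)-f>0\qquad\text{on }O:=\Omega\cap\{\underline u>u\}.
\]
Then $O$ is empty. To see this, subtract the equation for $u$ and integrate over $O$. The advective terms give $\int_\Omega\nabla\cdot((\underline u-u)_+v)=0$. For $d:=\Phi(\underline u)-\Phi(u)$, testing with $\min\{d_+/\epsilon,1\}$ and letting $\epsilon\to0$ gives $\int_O\Delta d\le0$. This is compatible with the strict inequality only if $O=\emptyset$.

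Taking $\underline u=0$ on the upper half of $\Gamma$, we obtain $u\ge0=k_0$ there. Assume inductively that $u\ge k_{j-1}$ on $D_{\varrho_{j-1}}$. On the set $\Omega_j\cap\{\underline u_j>u\}$ we then have $\underline u_j>k_{j-1}$, so the terms of $\Phi(\underline u_j)$ with index less than $j$ are constant. By \eqref{tail}, the terms with index greater than $j$ contribute less than $\epsilon_j$ in absolute value to $\cA\Phi(\underline u_j)$. So by \eqref{sub} the comparison applies, and $u\ge\underline u_j>k_j$ on $D_{\varrho_j}$.

Hence the value of $u$ at the centre of the disc exceeds every $k_j$. This is impossible.\hfill$\Box$

\end{document}
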